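\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Bop}{\mathcal{B}}

\title[Dynamical scaling for critical coagulation--fragmentation]
{A reverse half-slope invariant and dynamical scaling\\
for the critical coagulation--fragmentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


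\begin{document}

\begin{abstract}
We determine the large-time behaviour of the coagulation--fragmentation equation with coagulation kernel $s\hat s$ and fragmentation rate $s/2$ below the critical mass. Lauren\c{c}ot constructed self-similar solutions of small mass. Their exact range of masses, their uniqueness and their attractivity were open, even for the constant fragmentation kernel. For every daughter distribution with $N\le\infty$ fragments and a finite logarithmic moment, we prove that a self-similar profile of mass $m$ exists if and only if $m<N-1$, and that it is unique. For a class of daughter distributions containing the constant kernel and all integrable power laws, we prove that every mass-conserving solution with $m<N-1$ converges to this profile in total variation after rescaling. Only finite mass is required of the datum. The error is exactly of order $1/t$ when the initial number of clusters is finite. The convergence proof rests on a comparison principle. We propagate a sharp upper bound for the half-slope quantity of Van, with equality precisely on self-similar solutions.
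\end{abstract}

\maketitle

\section{Introduction}

Consider clusters that merge at a rate equal to the product of their sizes and break at a rate proportional to their size. The density $c(s,t)\ge0$ of clusters of size $s>0$ solves
\begin{equation}\label{eq:CF}
\begin{split}
\d_tc(s,t)={}&\frac12\int_0^s y(s-y)\,c(y,t)\,c(s-y,t)\dd y
-s\,c(s,t)\int_0^\infty y\,c(y,t)\dd y\\
&-\frac s2\,c(s,t)+\frac12\int_s^\infty B(s/y)\,c(y,t)\dd y .
\end{split}
\end{equation}
The \emph{daughter distribution} $B$ gives the relative sizes of the fragments. We allow it to be any nonnegative measure on $(0,1)$ with $\int z\,B(\dd z)=1$, and we put
\[
N=\int_0^1B(\dd z)\in(1,\infty],\qquad \ell=\int_0^1z\,|\log z|\,B(\dd z).
\]
Thus $N$ is the mean number of fragments, and $N<\infty$ implies $\ell<\infty$. The standard examples are the power laws
\begin{equation}\label{eq:power}
B_\nu(z)=(\nu+2)z^\nu,\qquad \nu>-2,
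\end{equation}
for which $N-1=1/(\nu+1)$ if $\nu>-1$, and $N=\infty$ otherwise. The choice $B\equiv2$ is binary fragmentation with the constant kernel $b\equiv1$.

The \emph{dynamical scaling hypothesis} asserts that a size distribution forgets its initial state and approaches a self-similar form. It is a theorem for pure fragmentation~\cite{Bertoin,EMR} and for pure coagulation with a solvable kernel~\cite{MenonPego}. When both mechanisms act, self-similarity requires that they scale in the same way. This is the critical, or balanced, case~\cite{VigilZiff,ELMP}, of which \eqref{eq:CF} is the basic example. Here one expects
\begin{equation}\label{eq:ansatz}
c(s,t)\approx t^2\psi(ts)\qquad\text{as }t\to\infty,
\end{equation}
with a profile $\psi$ depending only on the mass. Such solutions were studied formally and numerically by Piskunov~\cite{Piskunov} and constructed for small mass by Lauren\c{c}ot~\cite{LauSS}. Three questions remained: for which masses a profile exists, whether it is unique, and whether \eqref{eq:ansatz} holds. To our knowledge they have been answered only for the singular distribution $B_{-1}$~\cite{LvR}.

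We answer the first two questions for every $B$. We answer the third, for all subcritical masses and all data, for a class of $B$ that contains every $B_\nu$ with $\nu>-1$. One of our estimates uses the \emph{half-slope invariant}, which Van~\cite{Van} introduced to find the critical mass for $B\equiv2$.

\subsection{Self-similar solutions and the main results}
We write $m_k(\mu)=\int s^k\mu(\dd s)$ for a measure $\mu$, and $m_k(t)=m_k(c_t)$. The following notion of solution extends that of~\cite{TV,Van} to general $B$.

\begin{definition}[Solutions and profiles]\label{def:sol}
Let $I\subset[0,\infty)$ be an interval and $0<m<\infty$. A family $(c_t)_{t\in I}$ of nonnegative measures on $(0,\infty)$ is a \emph{mass-conserving solution} of mass $m$ if $m_1(t)=m$ for all $t\in I$ and
\begin{multline*}
\frac{\dd}{\dd t}\int\phi\dd c_t
=\frac12\iint\bigl(\phi(s+\hat s)-\phi(s)-\phi(\hat s)\bigr)s\hat s\,c_t(\dd s)\,c_t(\dd\hat s)\\
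+\frac12\int\Bigl(\int_0^1\phi(zs)\,B(\dd z)-\phi(s)\Bigr)s\,c_t(\dd s)
\end{multline*}
for every bounded Lipschitz $\phi$ with $\phi(0)=0$. The identity is understood in time-integrated form, with absolutely convergent integrals.

The \emph{rescaled solution} $\tilde c_t$ is defined for $t>0$ by
\[
\int\phi\dd\tilde c_t=\frac1t\int\phi(ts)\,c_t(\dd s).
\]
A measure $\psi$ is a \emph{profile} of mass $m$ if the family determined by $\tilde c_t\equiv\psi$ is a mass-conserving solution of mass $m$ on $(0,\infty)$.
\end{definition}

The relevant range of masses can be guessed by counting clusters, as in~\cite{VigilZiff}. For $N<\infty$, a mass-conserving solution satisfies (see Lemma~\ref{lem:equiv})
\begin{equation}\label{eq:zeroth}
m_0(t)=m_0(0)+\tfrac12\,m\,(N-1-m)\,t .
\end{equation}
So the mean size $m/m_0(t)$ decays like $1/t$ exactly when $m<N-1$.

\begin{theorem}[Profiles]\label{thm:profile}
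Let $B$ be any daughter distribution and let $m>0$. A profile of mass $m$ exists if and only if
\[
\ell<\infty\qquad\text{and}\qquad m<N-1 .
\]
In that case the profile is unique, and we call it $\psi_m$. It has a density and finite second and third moments. The map $m\mapsto A_m:=m_2(\psi_m)$ is an increasing bijection from $(0,N-1)$ onto $(0,\infty)$.
\end{theorem}

\begin{theorem}[Dynamical scaling]\label{thm:main}
Let $B$ satisfy Assumption~\ref{ass:B} below, for instance $B=B_\nu$ with $\nu>-1$. Let $c_0$ be any nonnegative measure on $(0,\infty)$ with mass $m\in(0,N-1)$. Then there is a unique mass-conserving solution on $[0,\infty)$ with datum $c_0$. There is $C=C(B,m)$ such that, for all $t>0$,
\begin{equation}\label{eq:TV}
\int_0^\infty s\,|\tilde c_t-\psi_m|(\dd s)\le C\eta(t),
\qquad \eta(t):=\int_0^\infty\frac{s}{1+ts}\,c_0(\dd s).
\end{equation}
As $t\to\infty$, $\eta(t)$ tends to $0$ and $t\,m_2(t)$ increases to $A_m$. If $m_0(0)<\infty$, then also
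\begin{equation}\label{eq:sharp}
\frac{m_0(0)}{t}\le\int_0^\infty(1+s)\,|\tilde c_t-\psi_m|(\dd s)\le C\,\frac{m_0(0)}{t}.
\end{equation}
\end{theorem}

By Theorem~\ref{thm:profile}, the range of masses in Theorem~\ref{thm:main} is optimal. For the constant fragmentation kernel it is $0<m<1$.

\subsection{Earlier results}
The closest work is that of Lauren\c{c}ot, who treats a family of balanced kernels containing $s\hat s$, under integrability conditions on a density $B$. In~\cite{LauBG} he obtains mass-conserving solutions for $m<\ell/(2\log2)$. The result of~\cite{LauSS} is the following:
\begin{quote}
\emph{If $m$ is sufficiently small, there is at least one profile of mass $m$.}
\end{quote}
For $B=B_{-1}$, Lauren\c{c}ot and van Roessel~\cite{LvR} used the Laplace transform to prove mass conservation and self-similar behaviour for every mass. For $B_\nu$ with $-1<\nu\le0$, gelation is known to occur when $m>1/(\nu+1)$, see~\cite{BLL,LauBG}.

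For $B\equiv2$, Tran and Van~\cite{TV} and then Van~\cite{Van} settled the Cauchy problem:
\begin{quote}
\emph{For data with finite zeroth and second moments, a global mass-conserving solution exists if and only if $m\le1$, and it is unique.}
\end{quote}
The large-time behaviour at $m=1$ is the subject of~\cite{MTV}. For $m<1$ it was known that the mass drifts to size zero~\cite[Theorem~1.9]{TV}, but no limiting shape was identified.

\subsection{The hypothesis on the daughter distribution}
Let $p(\dd z)=z\,B(\dd z)$. This is a probability measure on $(0,1)$, and $\beta:=\int z\,p(\dd z)<1$. Set
\[
\rho(z)=\frac{p((0,z])}{z},\qquad 0<z<1 .
\]

\begin{assumption}\label{ass:B}
$N<\infty$ and $\rho$ is nondecreasing.
\end{assumption}

\noindent For an integrable density this means $z^2B(z)\ge\int_0^zyB(y)\dd y$ almost everywhere. It holds if $zB(z)$ is nondecreasing, which covers \eqref{eq:power} with $\nu>-1$. It also holds if $\sup B\le2\inf B$, with no monotonicity or continuity of $B$.

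The assumption is not used in Theorem~\ref{thm:profile}. We do not prove attraction without it. In particular, attraction remains open for $B_\nu$ with $\nu<-1$ and for continuous densities that vanish at $z=1$.

\subsection{Main idea}
As in~\cite{Van}, put
\[
F(x,t)=\int_0^\infty(1-e^{-sx})\,c_t(\dd s),\qquad M=mx-F,\qquad q=M_x .
\]
Equation~\eqref{eq:CF} becomes
\begin{equation}\label{eq:Meq}
M_t=\tfrac12\bigl(q^2-\W[q]\bigr),\qquad
\W[q](x):=\int_0^1q(zx)\,B(\dd z)-q(x).
\end{equation}
When $B\equiv2$ we have $x\W[q]=2M-xM_x$, so $\W[q]\ge0$ is Van's half-slope invariant. His method is to find a one-sided comparison between $M$ and its slope that Bernstein data satisfy automatically, and to propagate it by a maximum principle. In a similar spirit, we propagate a bound in the opposite direction,
\begin{equation}\label{eq:invariant}
xM_x-M+tM_t\ge0
\qquad\Longleftrightarrow\qquad
\W[q]\le q^2+\frac2t\,(xq-M).
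\end{equation}
We call this the \emph{reverse half-slope invariant}. At $t=0$ the left inequality follows from the convexity of $M$. Equality for all $x,t>0$ means that the solution is self-similar.

The argument has three parts. First, the equality case is a Volterra equation. The half-slope inequality forces its solutions to have finite curvature $M_{xx}$ at $x=0$, and this number orders them. This proves Theorem~\ref{thm:profile}. Second, we propagate \eqref{eq:invariant} in a stronger form: $(xq_x+tq_t)/x$ stays the Laplace transform of a nonnegative measure. The same maximum principle gives the sharp curvature barrier $F_{xx}\ge-A_m/t$ and weak convergence to $\psi_m$. Third, the strong form of the invariant is a lower bound on the measure $c_t$ itself. It turns weak convergence into convergence in total variation at the same rate.

Two other tools are borrowed. Comparing a solution with its own dilates is a device of B\'enilan and Crandall~\cite{BC}. Weighted $L^1$ distances between primitives were used for coagulation by Fournier and Lauren\c{c}ot~\cite{FL} and for fragmentation by Perthame and Ryzhik~\cite{PR}.

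\subsection{A Keller--Segel limit}
Van observed an analogy between \eqref{eq:CF} and the radial Keller--Segel equation, and asked whether the two are related. We point out that the latter is the formal limit of \eqref{eq:Meq} for $B=B_\nu$ as $\nu\to\infty$. None of the proofs depends on this.

\subsection{Organization}
Section~\ref{sec:transformed} derives the equations for $M$ and for the tail of the mass distribution. Section~\ref{sec:invariant} proves the maximum principle and propagates the invariant. Theorem~\ref{thm:profile} is proved in Section~\ref{sec:profiles} and Theorem~\ref{thm:main} in Section~\ref{sec:completion}. Section~\ref{sec:KS} describes the Keller--Segel limit.

\section{The transformed equations}\label{sec:transformed}

\subsection{The Bernstein transform}
Let $v_t(\dd s)=s\,c_t(\dd s)$ be the mass distribution. Then
\[
q(x,t)=\int(1-e^{-sx})\,v_t(\dd s),\qquad M(x,t)=\int_0^xq(y,t)\dd y .
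\]
We denote by $\Bop v$ the image of $v(\dd s)B(\dd z)$ under $(s,z)\mapsto zs$.

\begin{lemma}\label{lem:equiv}
Let $(c_t)_{t\in I}$ be a measurable family of nonnegative measures of mass $m$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The family is a mass-conserving solution.
\item For every $x>0$, \eqref{eq:Meq} holds in time-integrated form.
\item For all $t_0<t_1$ in $I$, as measures on $(0,\infty)$,
\begin{equation}\label{eq:measure}
c_{t_1}+\bigl(m+\tfrac12\bigr)\int_{t_0}^{t_1}v_t\dd t
=c_{t_0}+\frac12\int_{t_0}^{t_1}\bigl(v_t*v_t+\Bop v_t\bigr)\dd t .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The identity in Definition~\ref{def:sol} is \eqref{eq:measure} tested against $\phi$. The left side of \eqref{eq:measure} integrates $\min(s,1)$, so (iii) implies (i). For $\phi(s)=1-e^{-sx}$,
\[
\int\phi\dd(v*v)=2mq-q^2,\qquad \int\phi\dd(\Bop v)=q+\W[q].
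\]
Hence (ii) says that the two sides of \eqref{eq:measure} have the same finite Bernstein transform. So (i) implies (ii). The Bernstein transform determines a measure on $(0,\infty)$, so (ii) implies (iii).
\end{proof}

Taking total masses in \eqref{eq:measure} gives \eqref{eq:zeroth}. By (ii), if $M$ comes from a solution of mass $m$ and $\lambda>0$, then so does
\begin{equation}\label{eq:scaling}
M^\lambda(x,t)=\lambda^{-1}M(\lambda x,\lambda t).
\end{equation}
The mass distribution of this dilate is the image of $v_{\lambda t}$ under $s\mapsto\lambda s$. In particular, the dilate equals $\tilde c_\lambda$ at time $1$.

For a general $B$, the half-slope inequality of~\cite{Van} takes the following form.

\begin{lemma}\label{lem:half}
Let $Q$ be continuous, concave and nondecreasing on $[0,\infty)$ with $Q(0)=0$. Put $P(x)=\int_0^xQ$ and $h(x)=Q(x)/x$. Then $h$ is nonincreasing, and
\[
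\frac{\W[Q](x)}{x}=\int_0^1\bigl(h(zx)-h(x)\bigr)\,p(\dd z)\ge0,
\qquad 2P-xQ\ge0 .
\]
\end{lemma}

\begin{proof}
Concavity gives $Q(zx)\ge zQ(x)$ for $0<z<1$. Integrate against $B(\dd z)$ and against $2\dd z$.
\end{proof}

\subsection{The tail of the mass distribution}
Suppose Assumption~\ref{ass:B} holds. By Fubini's theorem,
\[
N-1=\int_0^1\Bigl(\frac1z-1\Bigr)p(\dd z)=\int_0^1\rho(y)\,\frac{\dd y}{y}.
\]
Thus $\rho(0+)=0$. Since $\rho(1-)=1$, $\rho$ is the distribution function of a probability measure $\kappa$ on $(0,1)$, and
\begin{equation}\label{eq:kappa}
\int_0^1|\log z|\,\kappa(\dd z)=N-1 .
\end{equation}
For a measure $v$ of total mass $m$ with tail $T(s)=v((s,\infty))$, define the flux
\begin{equation}\label{eq:J}
J[v](s)=\int_{(0,s]}y\,\bigl(mv-\tfrac12v*v\bigr)(\dd y)
-\frac s2\int_0^1\bigl(T(s)-T(s/z)\bigr)\kappa(\dd z).
\end{equation}
Note that $|J[v](s)|\le C(m)\,s$.

\begin{lemma}\label{lem:tail}
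Let $T(s,t)=v_t((s,\infty))$ be the tail of a mass-conserving solution. For each $s>0$, $T(s,\cdot)$ is $C^1$ and $T_t(s,t)=J[v_t](s)$.

Let $v^1,v^2$ be measures of total mass $m$ with tails $T^1,T^2$. Put $D=T^1-T^2$, $\bar v=\frac12(v^1+v^2)$ and $\bar T=\frac12(T^1+T^2)$. Then $J[v^1]-J[v^2]=\Lop D$, where
\begin{equation}\label{eq:L}
\begin{split}
\Lop f(s):={}&s\int_{(0,s]}f(s-y)\,\bar v(\dd y)+\int_0^s\bar T(s-y)f(y)\dd y\\
&+\frac s2\int_0^1f(s/z)\,\kappa(\dd z)-\bigl(m+\tfrac12\bigr)s\,f(s).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eq:measure} against $y\mathbf 1_{\{y\le s\}}$. This gives the increment of $m-T(s,\cdot)$. The fragmentation terms contribute
\[
\frac12\int_{(s,\infty)}y\,p\bigl((0,s/y]\bigr)\,v(\dd y)
=\frac s2\int_{(s,\infty)}\rho(s/y)\,v(\dd y)
=\frac s2\int_0^1v\bigl((s,s/z]\bigr)\,\kappa(\dd z).
\]
So $T_t=J[v_t]$ in integrated form. The measures $v_t$, $v_t*v_t$ and $\Bop v_t$ have total masses $m$, $m^2$ and $Nm$. By \eqref{eq:measure}, the restriction of $v_t$ to a bounded interval is therefore Lipschitz in $t$ in total variation. Hence $J[v_t](s)$ is continuous in $t$, which proves the first claim.

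For the second, let $u=v^1-v^2$. Its distribution function is $-D$. The difference of the two measures $mv^i-\frac12v^i*v^i$ is $mu-\bar v*u$, with distribution function
\[
G(s)=\int_{(0,s]}D(s-y)\,\bar v(\dd y)-mD(s).
\]
Now $\int_{(0,s]}y\dd G(y)=sG(s)-\int_0^sG$, and Fubini's theorem gives
\[
\int_0^sG=-\int_0^s\bar T(s-y)D(y)\dd y .
\]
The last term of \eqref{eq:J} is linear in $T$, so \eqref{eq:L} follows.
\end{proof}

\section{The reverse half-slope invariant}\label{sec:invariant}

Assumption~\ref{ass:B} is in force in the first two subsections. The mass $m$ is arbitrary.

\subsection{A maximum principle for the tails}
The first three terms of \eqref{eq:L} preserve sign. The coefficients are unbounded, however, and we do not assume any moment beyond the mass. We therefore use the weight
\[
\omega(s)=(1+s)^{-2}.
\]

\begin{proposition}[Comparison]\label{prop:comparison}
Let $T^1,T^2$ be the tails of two mass-conserving solutions of the same mass $m$ on $[t_0,t_1]$. Then
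\[
\int_0^\infty(T^1-T^2)_+(s,t_1)\,\omega(s)\dd s
\le e^{m(t_1-t_0)}\int_0^\infty(T^1-T^2)_+(s,t_0)\,\omega(s)\dd s .
\]
In particular, $T^1(\cdot,t_0)\le T^2(\cdot,t_0)$ implies $T^1(\cdot,t_1)\le T^2(\cdot,t_1)$, and a datum has at most one mass-conserving solution.
\end{proposition}

\begin{proof}
Let $D=T^1-T^2$ and $f=D_+$. Where $D>0$ we have $\Lop D\le\Lop f$. Where $D\le0$ we have $\Lop f\ge0$. By Lemma~\ref{lem:tail}, $f_t\le\Lop f$ for each $s$ and almost every $t$. We multiply by $\omega$ and integrate over $(0,R)$.

\emph{Step 1 (coagulation).}
The first two terms of \eqref{eq:L} involve only the values of $f$ on $[0,s]$. By Fubini's theorem they contribute at most
\[
\int_0^Rf(s)\int\Bigl[(s+y)\,\omega(s+y)+\int_s^{s+y}\omega\Bigr]\bar v(\dd y)\dd s .
\]
The bracket equals $(1+s)^{-1}-\omega(s+y)$, which is at most $(1+s)\,\omega(s)$. The contribution is thus at most $m\int_0^R(1+s)\,\omega f\dd s$.

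\emph{Step 2 (fragmentation).}
For $0<z<1$ we have $z^2\omega(zs)\le\omega(s)$. Also $s\,\omega(s)\le1/s$, and $f(s,t)\le T^1(R,t)$ for $s\ge R$. Therefore
\[
\int_0^Rs\,\omega(s)f(s/z)\dd s
=\int_0^{R/z}z^2s\,\omega(zs)f(s)\dd s
\le\int_0^Rs\,\omega f\dd s+|\log z|\,T^1(R,t).
\]
By \eqref{eq:kappa}, the third term of \eqref{eq:L} contributes at most
\[
\frac12\int_0^Rs\,\omega f\dd s+\frac{N-1}{2}\,T^1(R,t).
\]

\emph{Step 3.}
The last term of \eqref{eq:L} cancels both multiples of $\int_0^Rs\,\omega f\dd s$. We are left with
\[
\frac{\dd}{\dd t}\int_0^R\omega f\dd s\le m\int_0^R\omega f\dd s+\frac{N-1}{2}\,T^1(R,t).
\]
Here $0\le T^1(R,t)\le m$, and $T^1(R,t)\to0$ as $R\to\infty$ for each $t$. Gronwall's inequality and dominated convergence give the estimate. Tails are right-continuous, so an ordering that holds for almost every $s$ holds for every $s$.
\end{proof}

\subsection{Propagation of the invariant}

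\begin{proposition}[Reverse half-slope invariant]\label{prop:invariant}
Let $(c_t)_{t\ge0}$ be a mass-conserving solution. For each $s>0$, the function $t\mapsto T(s/t,t)$ is nondecreasing. For each $t>0$,
\begin{equation}\label{eq:Z}
Z_t:=s\,v_t(\dd s)+t\,J[v_t](s)\dd s\ \ge\ 0
\end{equation}
as a measure on $(0,\infty)$, and \eqref{eq:invariant} holds. For a self-similar solution, $Z_t=0$.
\end{proposition}

\begin{proof}
The dilate \eqref{eq:scaling} has tail $T(s/\lambda,\lambda t)$. If $\lambda\ge1$, this lies above $T(s,t)$ at $t=0$, because $v_0\ge0$. Proposition~\ref{prop:comparison} gives
\begin{equation}\label{eq:dilate}
T(s/\lambda,\lambda t)\ge T(s,t)\qquad(s>0,\ t\ge0,\ \lambda\ge1),
\end{equation}
which is the first claim.

Let $\chi\in C_c^1(0,\infty)$ be nonnegative and put
\[
g(\lambda)=\int\chi(s)\,T(s/\lambda,\lambda t)\dd s
=\int\lambda\,\chi(\lambda s)\,T(s,\lambda t)\dd s .
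\]
By Lemma~\ref{lem:tail}, $g$ is differentiable and
\[
g'(1)=\int(s\chi)'\,T(s,t)\dd s+t\int\chi\,J[v_t]\dd s=\int\chi\dd Z_t .
\]
This is nonnegative by \eqref{eq:dilate}. For a self-similar solution $g$ is constant, so $Z_t=0$.

Finally, $q(x,t)=x\int_0^\infty e^{-sx}T(s,t)\dd s$. Hence
\[
xq_x+tq_t=x\int e^{-sx}Z_t(\dd s)\ge0 .
\]
Integrating in $x$ from $0$ gives $xM_x-M+tM_t\ge0$.
\end{proof}

\subsection{Why the invariant needs Assumption~\ref{ass:B}}
Suppose only that $N<\infty$, so that $\rho\le N$. The proof of Lemma~\ref{lem:tail} still gives the tail equation, with fragmentation term $-\frac s2\int_{(s,\infty)}\rho(s/y)\,v(\dd y)$. For a mass-conserving solution with $c_0=m\delta_1$, we have $v_t\to v_0$ in total variation as $t\downarrow0$. Hence
\[
T(s,t)=m-\tfrac12\,m\,t\,s\,\rho(s)+o(t)\qquad(0<s<1).
\]
Inequality~\eqref{eq:dilate} then forces $\rho(s/\lambda)\le\rho(s)$ for all $\lambda\ge1$. So the monotonicity of $\rho$ is necessary for Proposition~\ref{prop:invariant}.

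\section{Removal of the small-mass restriction}\label{sec:profiles}

In this section $B$ is arbitrary. Given a measure $\psi$ of finite positive mass, let
\[
Q(x)=\int(1-e^{-sx})\,s\,\psi(\dd s),\qquad P(x)=\int_0^xQ .
\]
The family with $\tilde c_t\equiv\psi$ has $M(x,t)=tP(x/t)$. By Lemma~\ref{lem:equiv}, $\psi$ is a profile if and only if
\begin{equation}\label{eq:profile}
\W[Q]=Q^2+2(xQ-P)\qquad\text{on }(0,\infty).
\end{equation}
Equivalently,
\begin{equation}\label{eq:volterra}
(1+Q+2x)\,Q=\int_0^1Q(zx)\,B(\dd z)+2P .
\end{equation}
Here ``almost everywhere'' and ``everywhere'' agree, since the left side is continuous and the right side is monotone.

Call $Q\not\equiv0$ \emph{admissible} if it satisfies the hypotheses of Lemma~\ref{lem:half}, solves \eqref{eq:profile}, and $Q(x)/x\to0$ as $x\to\infty$. A profile gives an admissible $Q$, with $Q(\infty)=m_1(\psi)$ and $Q'(0)=m_2(\psi)$.

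\subsection{The curvature at the origin}

\begin{lemma}\label{lem:curv}
If $Q$ is admissible, then $A:=Q'(0)\in(0,\infty)$ and
\begin{equation}\label{eq:frullani}
\ell A=2Q(\infty)+\int_0^\infty\frac{Q(x)^2}{x^2}\dd x .
\end{equation}
In particular, $Q$ is bounded if and only if $\ell<\infty$.
\end{lemma}

\begin{proof}
Let $h=Q/x>0$. The half-slope inequality $2P\ge xQ$ gives $2(xQ-P)\le xQ$. So \eqref{eq:profile} and Lemma~\ref{lem:half} yield
\[
\int_0^1\bigl(h(zx)-h(x)\bigr)\,p(\dd z)\le\bigl(Q(x)+x\bigr)\,h(x).
\]
Choose $z_0\in(0,1)$ with $p_0:=p((0,z_0])>0$, and put $x_k=z_0^k$. Since $h$ is nonincreasing,
\begin{equation}\label{eq:iterate}
h(x_{k+1})\le\Bigl(1+\frac{Q(x_k)+x_k}{p_0}\Bigr)h(x_k).
\end{equation}
As $Q(x_k)\to0$, this shows $\limsup_kQ(x_{k+1})/Q(x_k)\le z_0<1$. Hence $\sum_k(Q(x_k)+x_k)<\infty$. By \eqref{eq:iterate} again, $h(x_k)$ is bounded, so $A=h(0+)<\infty$.

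Now divide \eqref{eq:profile} by $x^2$ and integrate over $(0,\infty)$. All integrands are nonnegative. On the left, Frullani's formula gives
\[
\int_0^\infty\bigl(h(zx)-h(x)\bigr)\frac{\dd x}{x}=A\,|\log z| .
\]
On the right, $(xQ-P)/x^2=(P/x)'$ has integral $Q(\infty)$. This proves \eqref{eq:frullani}. The last claim follows because $Q(x)\le Ax$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $\ell<\infty$ and let $Q_1,Q_2$ be admissible. If $Q_1'(0)=Q_2'(0)$, then $Q_1=Q_2$. If $Q_1'(0)>Q_2'(0)$, then $Q_1>Q_2$ on $(0,\infty)$ and $Q_1(\infty)>Q_2(\infty)$.
\end{lemma}

\begin{proof}
Put $d=Q_1-Q_2$ and $\Delta(x)=\int_0^xd$. By \eqref{eq:volterra},
\begin{equation}\label{eq:diff}
(1+Q_1+Q_2+2x)\,d(x)=\int_0^1d(zx)\,B(\dd z)+2\Delta(x).
\end{equation}

\emph{Step 1. Equal slopes.}
The function $|d(x)|/x$ tends to $0$ at $0$ and at $\infty$. Suppose it has a positive maximum $H$, attained at $x>0$. Then \eqref{eq:diff} gives $(1+2x)\,xH\le xH+x^2H$, which is false. So $d\equiv0$.

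\emph{Step 2. Distinct slopes.}
Now $d>0$ near $0$. At a first positive zero of $d$, the left side of \eqref{eq:diff} would vanish and the right side would be positive. So $d>0$ on $(0,\infty)$.

Let $K=1+Q_1(\infty)+Q_2(\infty)$. By \eqref{eq:diff}, $(K+2x)\Delta'\ge2\Delta$, so $\Delta/(K+2x)$ is nondecreasing. For $x\ge1$ we obtain
\[
d(x)\ge\frac{2\Delta(x)}{K+2x}\ge\frac{2\Delta(1)}{K+2}>0 .
\]
Thus $d(\infty)>0$.
\end{proof}

\subsection{Construction of the profiles}
We prescribe the curvature at the origin and recover the mass afterwards. We use three standard facts~\cite[Chapters~1 and~3]{SSV}. Completely monotone functions are exactly the Laplace transforms of nonnegative measures on $[0,\infty)$. They are closed under products. If $g\ge0$ and $g'$ is completely monotone, then $1/(1+g)$ is completely monotone.

\begin{lemma}\label{lem:exist}
Let $\ell<\infty$. For every $A>0$ there is a profile $\psi$ with $m_2(\psi)=A$ and $m_3(\psi)<\infty$.
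\end{lemma}

\begin{proof}
Let $K=2A(1+A)/(1-\beta)$. Let $\mathcal K$ be the set of Laplace transforms $w$ of nonnegative measures $\mu$ on $[0,\infty)$ with total mass $A$ and first moment at most $K$. This set is convex. By Prokhorov's theorem it is compact in $C([0,\infty))$ for locally uniform convergence. Define
\[
\mathcal Tw(x)=\frac{\int_0^1w(zx)\,p(\dd z)}{1+2x+2\int_0^xw}.
\]
The facts above show that $\mathcal Tw$ is completely monotone. Moreover $\mathcal Tw(0)=A$ and
\[
-(\mathcal Tw)'(0)=-\beta\,w'(0)+2A(1+A)\le K .
\]
So $\mathcal T$ maps $\mathcal K$ into itself, and it is continuous. The Schauder--Tychonoff theorem gives a fixed point $w$, the transform of some $\mu$.

With $Q=\int_0^xw$, the fixed point equation reads
\[
(1+2x+2Q)\,Q'=\int_0^1Q'(zx)\,p(\dd z).
\]
Integrating from $0$ gives \eqref{eq:profile}. Since $w\le A/(1+2x)$, the function $Q$ is admissible and $\mu(\{0\})=0$. By Lemma~\ref{lem:curv}, $Q$ is bounded. Hence $\psi=s^{-2}\mu$ has finite mass $Q(\infty)$, and it is the required profile.
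\end{proof}

\subsection{Proof of Theorem~\ref{thm:profile}}
\emph{Step 1. Necessity.}
If a profile $\psi$ of mass $m$ exists, then $\ell<\infty$ by Lemma~\ref{lem:curv}. As $x\to\infty$,
\[
xQ-P=\int\bigl(1-(1+sx)e^{-sx}\bigr)\psi(\dd s)\ \uparrow\ m_0(\psi)>0 .
\]
If $N<\infty$, letting $x\to\infty$ in \eqref{eq:profile} gives
\begin{equation}\label{eq:m0psi}
m_0(\psi)=\tfrac12\,m\,(N-1-m).
\end{equation}
So $m<N-1$. If $N=\infty$, this inequality is trivial.

\emph{Step 2. Uniqueness.}
Assume $\ell<\infty$. By Lemmas~\ref{lem:curv}--\ref{lem:exist}, the admissible functions form a family $(Q_A)_{A>0}$ with $Q_A'(0)=A$. Each comes from a profile with finite third moment. Both $Q_A$ and the mass $m(A)=Q_A(\infty)$ increase strictly with $A$. So there is at most one profile of each mass.

\emph{Step 3. The range of masses.}
By \eqref{eq:frullani} and the ordering,
\[
m(A)\le\tfrac12\ell A,\qquad 0<m(A)-m(A')\le\tfrac12\ell\,(A-A')\quad(A>A').
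\]
So the masses fill an interval $(0,\bar m)$, with $\bar m\le N-1$. Suppose $\bar m<N-1$. Then $Q_\infty=\lim_{A\to\infty}Q_A$ is concave, nondecreasing and bounded by $\bar m$. It solves \eqref{eq:volterra} by monotone convergence.

Put $a=Q_\infty(0+)$. If $a>0$, letting $x\downarrow0$ in \eqref{eq:volterra} gives $(1+a)a\ge Na$. Then $a\ge N-1>\bar m$, which is impossible. So $a=0$ and $Q_\infty$ is admissible. But $Q_\infty'(0)\ge A$ for every $A$, contradicting Lemma~\ref{lem:curv}. Hence $\bar m=N-1$.

\emph{Step 4. Density.}
Test \eqref{eq:measure} for the self-similar solution against $s\mathbf 1_{\{s\le1\}}$. It shows that $t\mapsto\int_{(0,t]}s\,\psi_m(\dd s)$ is locally absolutely continuous on $(0,\infty)$. So $\psi_m$ has a density.
\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:completion}

Let Assumption~\ref{ass:B} hold and let $0<m<N-1$. Write $A=A_m$ and $v_*=s\,\psi_m$, and let $T_*$ be the tail of $v_*$. The self-similar solution has tail $T_*(st)$.

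\subsection{The sharp curvature barrier}

\begin{proposition}\label{prop:barrier}
Let $(c_t)$ be a mass-conserving solution of mass $m$ on $[0,t_1]$. For $0<t\le t_1$, put $D(s,t)=T_*(s)-T(s/t,t)$. Then
\begin{equation}\label{eq:weak}
D\ge0,\qquad \int_0^\infty D(s,t)\,\omega(s)\dd s\le e^m\eta(t).
\end{equation}
Moreover,
\begin{equation}\label{eq:barrier}
0\le-F_{xx}(x,t)\le m_2(t)\le\frac At,\qquad m_3(t)\le\frac{m_3(\psi_m)}{t^2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$. As functions of $(s,\tau)$, both $T_*(s\tau)$ and $T(s/t,t\tau)$ are tails of solutions of mass $m$. Apply Proposition~\ref{prop:comparison} to them on $[\tau_0,1]$, in both orders, and let $\tau_0\downarrow0$. For each $s$ we have $T_*(s\tau_0)\to m$ and $T(s/t,t\tau_0)\to T(s/t,0)\le m$. One order therefore gives $D\ge0$. The other gives
\[
\int D\,\omega\dd s\le e^m\int\bigl(m-T(s/t,0)\bigr)\,\omega(s)\dd s
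=e^m\int\frac{v_0(\dd y)}{1+ty}=e^m\eta(t).
\]
Finally, $m_2(t)=\int T\dd s$ and $m_3(t)=2\int sT\dd s$. So $D\ge0$ implies \eqref{eq:barrier}.
\end{proof}

\subsection{Construction of the solution}
Uniqueness is part of Proposition~\ref{prop:comparison}. The existence results of~\cite{LauBG,Van} do not cover all our masses and data, so we derive existence from the barrier.

\emph{Step 1. Data with bounded support.}
Let $\gamma=m+\frac12$. Starting from $v^0\equiv0$, define
\[
v^{n+1}_t=e^{-\gamma st}v_0+\frac s2\int_0^te^{-\gamma s(t-\tau)}
\bigl(v^n_\tau*v^n_\tau+\Bop v^n_\tau\bigr)\dd\tau .
\]
These finite measures increase with $n$. For each $n$ their supports are bounded uniformly in $t$, and
\begin{equation}\label{eq:picard}
v^{n+1}_t+\gamma s\int_0^tv^{n+1}_\tau\dd\tau
=v_0+\frac s2\int_0^t\bigl(v^n_\tau*v^n_\tau+\Bop v^n_\tau\bigr)\dd\tau .
\end{equation}
The moments $a^n_k(t)=\int s^kv^n_t(\dd s)$ therefore satisfy
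\begin{align*}
\frac{\dd}{\dd t}a_0^{n+1}&=\bigl(a_0^n+\tfrac12\bigr)a_1^n-\gamma\,a_1^{n+1},\\
\frac{\dd}{\dd t}a_1^{n+1}&=(a_1^n)^2+\bigl(a_0^n+\tfrac\beta2\bigr)a_2^n-\gamma\,a_2^{n+1}.
\end{align*}
Since $a_k^n\le a_k^{n+1}$, induction gives $a_0^n\le m$ and $\frac{\dd}{\dd t}a_1^n\le(a_1^n)^2$. Let $v_t$ be the increasing limit, with moments $a_k$. For all $t_0\ge0$ and $b>0$,
\begin{equation}\label{eq:doubling}
a_1(t_0)\le b\quad\Longrightarrow\quad a_1\le2b\ \text{ on }\Bigl[t_0,\,t_0+\frac1{2b}\Bigr].
\end{equation}

Suppose $a_1$ is bounded on $[0,t_1]$. By \eqref{eq:doubling}, this is so for some $t_1>0$. Pass to the limit in \eqref{eq:picard} by monotone convergence and take total masses:
\[
a_0(t)-m=\int_0^t(a_0-m)\,a_1\dd\tau\qquad(t\le t_1).
\]
Hence $a_0\equiv m$ on $[0,t_1]$. By Lemma~\ref{lem:equiv}, $c_t=v_t/s$ is a mass-conserving solution there. The barrier \eqref{eq:barrier} gives $a_1(t_1)\le A/t_1$. By \eqref{eq:doubling}, $a_1$ is then bounded on $[0,(1+\frac1{2A})t_1]$. Iterating yields a global solution.

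\emph{Step 2. General data.}
Let $v^{(k)}$ be the solution whose initial mass distribution is the image of $v_0$ under $s\mapsto\min(s,k)$. By Propositions~\ref{prop:comparison} and~\ref{prop:barrier}, the tails $T^{(k)}$ increase with $k$, and
\[
T^{(1)}(s,t)\le T^{(k)}(s,t)\le T_*(st)\qquad(t>0).
\]
So no mass escapes to $0$ or to $\infty$, and $v^{(k)}_t$ converges weakly to a measure $v_t$ of total mass $m$ on $(0,\infty)$. Also $v_0^{(k)}\to v_0$. Thus $q^{(k)}\to q$ pointwise, with $0\le q^{(k)}\le m$. As $N<\infty$, dominated convergence applies in the time-integrated form of \eqref{eq:Meq}. By Lemma~\ref{lem:equiv}, the limit is a mass-conserving solution with datum $c_0$.

\subsection{Convergence to the profile}
We keep the notation $D$ of Proposition~\ref{prop:barrier}. Dominated convergence shows that $\eta(t)\to0$.

\emph{Step 1. The gap in the barrier.}
We claim that
\begin{equation}\label{eq:E}
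E(t):=A-t\,m_2(t)=\int_0^\infty D(s,t)\dd s\le C\eta(t).
\end{equation}
By \eqref{eq:barrier}, we may test \eqref{eq:measure} against $s^2$ at positive times. This gives
\[
m_2'=m_2^2-\tfrac12(1-\beta)\,m_3 .
\]
For the self-similar solution it reads $A+A^2=\frac12(1-\beta)\,m_3(\psi_m)$. We subtract and use $m_3(\psi_m)-t^2m_3(t)=2\int sD\dd s$ to get
\[
tE'(t)=\int_0^\infty\bigl(1+A+t\,m_2(t)-(1-\beta)s\bigr)D\dd s .
\]
Let $C_1=\sup_{s\ge0}(1+s)^2\bigl(3+2A-(1-\beta)s\bigr)$, which is finite. By \eqref{eq:weak} and \eqref{eq:barrier},
\[
(t^2E)'\le t\int_0^\infty\bigl(3+2A-(1-\beta)s\bigr)D\dd s
\le C_1e^m\,t\,\eta(t).
\]
The function $t\,\eta(t)$ is nondecreasing, and $0\le E\le A$. Integrating from $0$ proves \eqref{eq:E}. By Proposition~\ref{prop:invariant}, $E$ is nonincreasing. So $t\,m_2(t)$ increases to $A$.

\emph{Step 2. The invariant gives total variation.}
Let $\tilde v=s\,\tilde c_t$, whose tail is $T(s/t,t)$. Apply \eqref{eq:Z} at time $1$ to the dilate \eqref{eq:scaling} with $\lambda=t$, and to the self-similar solution:
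\[
s\,\tilde v+J[\tilde v]\dd s\ge0,\qquad s\,v_*+J[v_*]\dd s=0 .
\]
By Lemma~\ref{lem:tail}, $J[v_*]-J[\tilde v]=\Lop D$. Since $D\ge0$, \eqref{eq:L} gives $\Lop D\ge-(m+\frac12)\,sD$. Subtracting and dividing by $s$, we find
\begin{equation}\label{eq:lower}
v_*-\tilde v\le\bigl(m+\tfrac12\bigr)D(s,t)\dd s .
\end{equation}
The two measures on the left have the same total mass. Therefore
\[
\int|\tilde v-v_*|(\dd s)=2\int(v_*-\tilde v)_+(\dd s)\le(2m+1)\,E(t).
\]
With \eqref{eq:E}, this is \eqref{eq:TV}.

\emph{Step 3. The exact rate.}
Let $m_0(0)<\infty$, so that $\eta(t)\le m_0(0)/t$. By Fubini's theorem, \eqref{eq:zeroth} and \eqref{eq:m0psi},
\[
\int_0^\infty\frac{D(s,t)}{s^2}\dd s=m_0(\tilde c_t)-m_0(\psi_m)=\frac{m_0(0)}{t}.
\]
The second equality gives the lower bound in \eqref{eq:sharp}. For the upper bound, divide \eqref{eq:lower} by $s$ and use $2/s\le1+s^{-2}$:
\begin{align*}
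\int|\tilde c_t-\psi_m|(\dd s)
&=\frac{m_0(0)}{t}+2\int(\psi_m-\tilde c_t)_+(\dd s)\\
&\le\frac{m_0(0)}{t}+\bigl(m+\tfrac12\bigr)\Bigl(E(t)+\frac{m_0(0)}{t}\Bigr).
\end{align*}
Together with \eqref{eq:E} and \eqref{eq:TV}, this proves \eqref{eq:sharp}.
\qed

\section{An aside: Keller--Segel as a limiting case}\label{sec:KS}

The limit in this section is formal, and we make no claim about convergence of solutions. For radial solutions of the planar parabolic--elliptic Keller--Segel system, let $8\pi u(x,\tau)$ be the mass in the disc of radius $\sqrt x$. In a suitable time unit~\cite{BKLN,Van},
\begin{equation}\label{eq:KS}
u_\tau=xu_{xx}+2uu_x .
\end{equation}

Differentiating \eqref{eq:Meq} in $x$ gives
\[
q_t=qq_x+\frac12\int_0^1\bigl(q_x(x,t)-q_x(zx,t)\bigr)\,p(\dd z).
\]
Take $B=B_\nu$ with $\nu$ large, put $\eps=N-1=1/(\nu+1)$, and write $q(x,t)=\eps\,u(x,\eps t/2)$. Then
\begin{equation}\label{eq:KSeps}
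u_\tau=\frac1\eps\int_0^1\bigl(u_x(x,\tau)-u_x(zx,\tau)\bigr)\,p(\dd z)+2uu_x .
\end{equation}
Here $\int(1-z)\,p(\dd z)=1/(\nu+3)$ and $\int(1-z)^2p(\dd z)=O(\nu^{-2})$. For a fixed smooth $u$, the integral term in \eqref{eq:KSeps} therefore tends to $xu_{xx}$ as $\nu\to\infty$, and we recover \eqref{eq:KS}.

Under this correspondence the condition $m<N-1$ becomes $u(\infty,\tau)<1$, that is, total mass below $8\pi$. The profiles $\psi_m$ correspond to the expanding self-similar solutions of~\cite{BKLN}. The reverse half-slope invariant becomes $xu_x+\tau u_\tau\ge0$, which says that the mass in a disc of radius proportional to $\sqrt\tau$ never decreases.

\end{document}
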